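# Graphic Row Augmentation in Logarithmic Time per Nonzero

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $\{0,1\}$-matrix is graphic if its columns are incidence vectors of paths in a tree. The graphic row augmentation problem asks whether a graphic $m\times n$ matrix stays graphic when a row is appended. Van der Hulst and Walter solve it in $O((m+n)\,\alpha(m+n,m+n))$ time per row, however sparse the row is. We give a data structure whose cost depends on the nonzeros of the new row instead. It processes any online sequence of $N$ rows and columns with $k$ nonzeros, including the rejected ones, in $O((k+N)\log N)$ time. In the row-wise setting a variant takes $O(k+N^{1+\varepsilon})$ time, which is optimal for $k\ge N^{1+\varepsilon}$. Both algorithms are Monte Carlo, and a deterministic version takes $O((k+N)\log^2N(\log\log N)^2)$ time. The main step is to replace each vertex by a tree on its incident edges, so that the search for a vertex to split becomes a constant number of cut tests.

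## 1 Introduction

A spanning tree turns a graph into a binary matrix. Let $G$ be a connected multigraph with spanning tree $T$. Every edge $y\notin T$ forms a cycle $C_y$ with a path $P_y\subseteq T$. The matrix $M(G,T)$ has one row for each tree edge, and its column $y$ is the incidence vector of $P_y$. Such a matrix is called *graphic*, and $(G,T)$ is a *realization* of it. Submatrices of graphic matrices are graphic, so it is natural to grow them one row or column at a time.

**Problem 1.** Maintain a graphic matrix $M$, initially empty, under a sequence of requests. A request specifies a new row or column $z$ by its support $Y$, and asks whether the augmented matrix $M'$ is graphic. If it is, the caller may *commit* the request, which replaces $M$ by $M'$.

We write $N$ for the number of requests, which we assume to be known, and $k$ for the total size of their supports. For a single request we put $d=|Y|+1$. We use a word RAM with $\Theta(\log N)$-bit words. In the *row-wise setting*, the sequence consists of empty columns followed by rows.

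**Related problems.** Graphic matrices are the supports of network matrices. Network submatrices are grown greedily to detect implied integrality in mixed-integer programs [13]. In the recent application [11], the quadratic cost of row augmentation dominates the running time bound.

**Known methods.** Tutte [18] recognized graphic matrices in polynomial time. Bixby and Wagner [3] and Fujishige [7] do so column by column, in time linear in $k$ up to an inverse Ackermann factor $\alpha$. Building on Truemper's treatment of 3-connected graphs [17], van der Hulst and Walter [12] gave the first complete algorithm for row augmentation. To our knowledge, its running time has not been improved.

**Research gap.** The algorithm of [12] may inspect the whole graph for every row. Its authors suggest that dynamic data structures could avoid this. Two difficulties arise. A vertex to be split must be found without traversing the 3-connected component that contains it. Moreover, a rejected row changes nothing, so the time spent on it cannot be charged to progress.

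**Contribution and outline.** Theorem 21 gives the following bounds, where $\varepsilon>0$ is any constant. Our bounds are amortized.

| Algorithm | Requests | Time per request |
|---|---|---|
| [12], deterministic | rows | $O((m+n)\,\alpha(m+n,m+n))$ |
| Theorem 21(a), Monte Carlo | rows and columns | $O(d\log N)$ |
| Theorem 21(b), Monte Carlo | row-wise setting | $O(d+N^{\varepsilon})$ |
| Theorem 21(c), deterministic | rows and columns | $O(d\log^2N(\log\log N)^2)$ |

In (a) the space is $O(m+n)$, and the bound holds in the worst case for the answer, so only commits are amortized. As a consequence, inclusion-wise maximal graphic submatrices can be found in near-linear time. We also show that no deterministic algorithm achieves amortized time $O(d)$.

Sections 2 and 3 contain the structure theory. It is essentially due to [12] for rows and to [3] for columns, and we prove the common form that we need. Section 4 expresses splittability by cuts. Section 5 implements this with the random labels of Pritchard and Thurimella [16], summed along Euler tours as in [8, 15]. It also uses the relabeling of smaller halves from [6]. Section 6 presents the overall algorithm, and Section 7 discusses what remains open.

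## 2 Separations and SPQR-trees

We identify rows and columns with edges. A *cut* is a possibly empty set $\delta(U)$. For an edge set $X$, let $\partial X$ be the set of vertices of odd degree in $X$. We call $X$ *even* if $\partial X=\emptyset$. A set is a cut if and only if it meets every $C_y$ in an even number of edges.

Consider two 2-connected graphs with spanning trees, a non-tree edge $e$ of the first, and a tree edge $f$ of the second. To *glue* them, identify the ends of $e$ with those of $f$ in one of the two ways, and delete $e$ and $f$. If $a$ is the column of $e$ and $c^\top$ is the row of $f$, the effect on the matrices is the *2-sum*
$$
\begin{bmatrix}A&a\end{bmatrix},\ \begin{bmatrix}c^\top\\ C\end{bmatrix}\ \longmapsto\ \begin{bmatrix}A&ac^\top\\0&C\end{bmatrix}.\tag{1}
$$
For $a,c\neq0$ both summands are submatrices of the 2-sum. Hence a 2-sum is graphic if and only if both summands are.

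The *blocks* of $M$ are the components of the bipartite graph formed by its nonzeros. Zero rows and zero columns are *trivial* blocks. The realizations of all other blocks are 2-connected.

An *SPQR-tree* is a tree whose nodes $\mu$ carry graphs $G_\mu$ with spanning trees, called *skeletons*. A skeleton has one of four types:

- S: a cycle with at least three edges;
- P: at least three parallel edges;
- Q: two parallel edges, allowed only if $\mu$ is the only node;
- R, or *rigid*: a simple 3-connected graph with at least four vertices.

Adjacent nodes are joined by a *pair* of *virtual* edges, one in each skeleton. These are called *twins*, and exactly one of them is a tree edge. All other skeleton edges are *regular*. The tree is *minimal* if no two S-nodes and no two P-nodes are adjacent.

**Proposition 2** ([4, 19], see [12, Section 4]). *Every nontrivial block has a unique minimal SPQR-tree that glues to a realization. All realizations arise by ordering the edges of each S-skeleton arbitrarily and gluing each pair in either way. Every 2-separation of their common matroid is induced by a pair or by a partition of the edges of one S- or P-skeleton.*

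From now on, statements are made for a new row. Text in square brackets gives the changes for a new column.

**Lemma 3** (cf. [12, Section 2]). *$M'$ is graphic if and only if every block that meets $Y$ stays graphic when augmented by its part of $z$.*

*Proof.* Suppose that $Y$ meets $j\ge2$ blocks. The new block arises from an all-ones row [column] of length $j$ by 2-sums with the augmented nontrivial blocks. ∎

Accordingly, we update each nontrivial block with its own copy of $z$. If $j\ge2$, we then *join* the blocks by a new P-node [S-node]. It contains $z$, the trivial blocks that meet $Y$, and a twin for each copy. If $Y$ is a single trivial block we create a Q-node, and if $Y=\emptyset$ we create a trivial block.

## 3 Reductions for graphic augmentation

Fix a nontrivial block and a nonempty support $Y$ in it. We call the edges of $Y$ *marked*. A new column keeps the block graphic if and only if $|\partial Y|=2$ in some realization, since this says that $Y\subseteq T$ is a path.

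For a new row, call a cycle *odd* if it has an odd number of marked edges. A vertex $v$ is *$Y$-splittable* if it lies on all odd cycles. Equivalently, there is a set $S\subseteq\delta(v)$ such that $S\triangle Y$ is a cut. We call $S$ a *shore*. Since $G-v$ is connected, a splittable vertex has exactly two shores, and they partition $\delta(v)$. To *split* $v$, move the edges of $S$ to a new vertex and connect it to $v$ by the tree edge $z$.

**Proposition 4** ([12, Section 3]). *A new row keeps the block graphic if and only if some realization has a $Y$-splittable vertex. Splitting that vertex realizes the augmented block.*

*Proof.* Every realization of the augmented block arises by splitting a vertex of a realization of the block along some set $S$, as contracting $z$ shows. After such a split, $z\in C_y$ if and only if $|C_y\cap S|$ is odd. This holds exactly for $y\in Y$ if and only if $S\triangle Y$ is a cut. ∎

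**Definition 5** (core). Let $Y_\mu$ be the set of marked edges in $G_\mu$. Start with the smallest subtree that contains all marked edges. Suppose that it has at least two nodes and a leaf $\mu$, attached by $f\in E(G_\mu)$, such that $Y_\mu+f$ is a cut [an even set] of $G_\mu$. Then *prune* $\mu$: remove it and mark the twin of $f$. The subtree left when no leaf can be pruned is the *core*. Virtual edges that join two of its nodes are *core edges*. The other edges of its skeletons are *outer edges*.

We regard the core as an SPQR-tree whose regular edges are the outer edges. The pruning condition says that $f$ is a row [column] of the matrix of $G_\mu$ with support $Y_\mu$. Thus marked edges are always non-tree [tree] edges, and every leaf contains one. If the core has at least two nodes, then for each leaf $\mu$ with core edge $f$,
$$
\text{neither } Y_\mu \text{ nor } Y_\mu+f \text{ is a cut [an even set] of } G_\mu.\tag{2}
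$$

**Lemma 6.** *The augmented block arises by 2-sums from the removed skeletons and the matrix of the core, augmented according to its marks. At most $4|Y|$ edges are ever marked.*

*Proof.* By transposition it suffices to consider a row. Remove the nodes outside the core one leaf at a time, and use (1). If the leaf is the second summand, the new row equals $\eta c^\top$ on its columns, with $\eta\in\{0,1\}$. We append the row to the first summand, with entry $\eta$ in column $e$. If the leaf is the first summand, it has no marks, and we append the row to $C$.

Fewer than $|Y|$ prunings have $|Y_\mu|\ge2$, since they decrease the number of marks in the subtree. A pruning with $|Y_\mu|=1$ removes an S-node. As S-nodes are not adjacent, the mark it consumes is original or comes from a pruning of the first kind. So there are fewer than $2|Y|$ prunings of the second kind. ∎

**Lemma 7.** *A new row keeps the block graphic if and only if*

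- *every S-node of the core has at most two core edges, and*
- *every R-node $\mu$ of the core has a $Y_\mu$-splittable vertex incident to all its core edges.*

*A new column keeps the block graphic if and only if*

- *the core is a path, and*
- *every R-node $\mu$ of the core has vertices $a,b$ with $\partial Y_\mu=\{a\}\triangle\{b\}$, where $a$ lies on the core edge to the previous node and $b$ on the core edge to the next node, if these edges exist.*

*Proof.* By Lemma 6 we may consider only the core. If it is a single R-node, both claims are immediate. Other single nodes are covered by the constructions below.

Consider a row, and let $v$ be splittable in a realization of a core with at least two nodes. By (2), the outer edges of every leaf contain an odd cycle. So $v$ belongs to both sides of every core pair, and is therefore an end of every core edge. An odd cycle of $G_\mu-v$ would use only outer edges, so there is none. This proves necessity.

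Conversely, choose in each skeleton a splittable vertex incident to all core edges. In skeletons of type S, P or Q every vertex is splittable, and two core edges of an S-skeleton can be made adjacent. Glue so that the chosen vertices become one vertex $v$. A cycle that avoids $v$ lies in one skeleton, so it is not odd.

Consider a column, and a realization of a core with at least two nodes in which the marks form a path. By (2), each leaf contains an end of this path that is not on its core edge. So there are exactly two leaves. On either side of a core pair, the marks have exactly one odd vertex outside the two gluing vertices. Hence exactly one gluing vertex is odd, and it is the same for both sides. These vertices and the ends of the path provide $a$ and $b$.

Conversely, suitable $a,b$ always exist in P- and Q-skeletons. They exist in an S-skeleton if we order it as first core edge, marked edges, second core edge, unmarked outer edges. Identifying each $b$ with the next $a$ leaves two odd vertices. ∎

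We next describe the update. The outer edges of a core node of type S [P] form one *bundle*. A core node of type P [S] has two bundles, its marked and its unmarked outer edges. *Trimming* moves each bundle with at least two edges to a new adjacent node of the same type. This node has no marks or can be pruned, and we remove it from the core.

**Lemma 8.** *Suppose that the augmented block is graphic. Its minimal SPQR-tree is obtained as follows.*

1. *If the core is one node of type Q or S [Q or P], add $z$ to it in series [in parallel].*
2. *If the core is one node of type P [S], trim it to two edges and add $z$ in series [in parallel].*
3. *If the core is one R-node $\mu$ and $Y_\mu\triangle\{x\}$ is a cut [an even set] for some edge $x$, replace $x$ by a virtual edge. Its twin forms a new S-skeleton [P-skeleton] with $x$ and $z$.*
4. *Otherwise trim the core, glue it as in the proof of Lemma 7, and add $z$. The result is one R-node.*

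*In cases 2 and 3, a neighbor of the same type absorbs the new three-edge skeleton.*

*Proof.* By Lemmas 6 and 7 the new tree represents the augmented block. In cases 2 and 3, at most one edge of the new skeleton can lead to a node of the same type. It remains to prove rigidity in case 4.

Let $H$ be the glued graph with marks $Y_H$, and let $H'$ be the graph after adding $z$. Both are 2-connected. Suppose that the matroid of $H'$ has a 2-separation, and let $X$ be its side without $z$. The connectivity function $\lambda(X)=r(X)+r(E\setminus X)-r(E)$ satisfies $1\le\lambda_H(X)\le\lambda_{H'}(X)=1$. Equality means that some cut [even set] of $H'$ contains $z$ and avoids $X$. Its symmetric difference with $Y_H+z$ is a cut [an even set] of $H$ that agrees with $Y_H$ on $X$.

If the core is one R-node, then $X=E(H)-x$ for some $x$, and case 3 applies. Otherwise (2) shows that $X$ does not contain all outer edges of any leaf. By Proposition 2, $X$ then consists of at least two outer edges of one S- or P-skeleton. After trimming, these are one marked and one unmarked edge in parallel [in series]. Every cut [even set] contains both or neither, a contradiction. ∎

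Since $z$ never ends up in a P-node [S-node], joining blocks preserves minimality.

## 4 Splittable vertices as cuts

Let $G$ be 2-connected with spanning tree $T$. An edge $x=uv$ has two *half-edges* $x_u$ and $x_v$. We identify subsets of $\delta(v)$ with sets of half-edges at $v$.

If $C_y$ passes through $v$, its two half-edges at $v$ form the *trace* of $y$ at $v$. The *link* $L_v$ is the simple graph on the half-edges at $v$ whose edges are the traces. By the cycle criterion for cuts,
$$
S\subseteq\delta(v)\text{ is a shore for }Y\iff Y=\{y:\text{the trace of $y$ at $v$ has exactly one end in }S\}.\tag{3}
$$
Each component of $L_v$ is a shore for $\emptyset$. The only such shores are $\emptyset$ and $\delta(v)$, so $L_v$ is connected.

**Definition 9** (expansion). Choose a spanning tree $F_v$ of each link, and call its edges *link edges*. The *expansion* $\widehat G$ is the graph on all half-edges that consists of the link edges and the edges of $G$, each joining its two halves. It has the spanning tree $\widehat T=T\cup\bigcup_vF_v$. For $a\in\widehat T$, let $\operatorname{cov}(a)$ be the set of non-tree edges in its fundamental cut. A link edge is *tight* if it is a bridge of its link.

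To *project* a half-edge to $v$ is to take the closest half-edge of $F_v$ in $\widehat T$. The halves of a non-tree edge $y$ project to the ends of its trace if $C_y$ passes through $v$, and to a single half-edge otherwise. Let $D_v(Y)$ be the set of edges of $F_v$ that are traces of members of $Y$. Note that $|D_v(Y)|\le|Y|$.

**Lemma 10.** *Let $Y$ be a nonempty set of non-tree edges.*

1. *A vertex $v$ is $Y$-splittable if and only if $Y\cup D_v(Y)$ is a cut of $\widehat G$. Its shores are then the classes of the 2-coloring of $F_v$ that changes color exactly across $D_v(Y)$.*
2. *If $v$ is $Y$-splittable, then $v$ is an end of the possibly one-vertex path $\bigcap_{y\in Y}P_y$, or $F_v$ has a tight edge $a$ with $\operatorname{cov}(a)=Y$.*

*Proof.* For $S\subseteq\delta(v)$, let $\widehat S$ be the set of half-edges that project into $S$. The cut $\delta(\widehat S)$ consists of the edges of $F_v$ that leave $S$ and the non-tree edges whose traces leave $S$. Every edge of $F_v$ is a trace. So if $S$ is a shore, (3) gives $\delta(\widehat S)=Y\cup D_v(Y)$.

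Conversely, let $Y\cup D_v(Y)$ be a cut, and let $S$ be a color class. This cut agrees with $\delta(\widehat S)$ on $\widehat T$, so the two are equal. By (3), $S$ is a shore.

For the second statement, every $C_y$ with $y\in Y$ is odd and thus passes through $v$. If $v$ is an inner vertex of the intersection, all members of $Y$ have the same trace $a$. By (3), $a$ is the only edge of $L_v$ that leaves a shore. Hence $a$ is a bridge, it belongs to $F_v$, and $\operatorname{cov}(a)=Y$. ∎

**Lemma 11** (cf. [12, Section 7]). *Let $G$ be rigid and $Y\neq\emptyset$. At most two vertices are $Y$-splittable, and at most two link edges $a$ have $\operatorname{cov}(a)=Y$. If $Y\triangle\{x\}$ is a cut, then $\{x\}$ is a shore at every $Y$-splittable vertex.*

*Proof.* Let $S,S'$ be shores at vertices $v\ne v'$. Since $G-v-v'$ is connected, $S\triangle S'=\delta(U)$ for some $U\subseteq\{v,v'\}$. After complementing shores we may assume $S=S'$. This set is nonempty because $Y$ is not a cut, so it is $\{vv'\}$. A third splittable vertex would give two one-element shores at $v$, although $\deg v\ge3$.

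A link edge with $\operatorname{cov}(a)=Y$ divides its tree $F_v$ into the two shores, so there is at most one per vertex. Finally, if $Y\triangle\{x\}$ is a cut, then both ends of $x$ have the shore $\{x\}$, and no other vertex is splittable. ∎

## 5 Updating rigid skeletons

**Data structures.** Fix an integer $2\le B\le N$ and put $h=\lceil\log_BN\rceil$. We store a rooted tree as its string of parentheses, together with parent pointers. Each item of the tree has a *flag* and a *weight*. Weights are added by exclusive or. A *splice* cuts a string in two, concatenates two strings, or changes one symbol.

**Lemma 12.** *For forests with $O(N)$ items, a string can be built in linear time and space and spliced in $O(Bh)$ time. Each of the following queries takes $O(h)$ time:*

- *the root of an item and the positions of its parentheses;*
- *the weight of a subtree and the number of flags on a path to the root;*
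- *the lowest common ancestor of two items;*
- *the first item, and the first flagged item, after $x$ on the path from $x$ to a descendant $y$.*

*Proof.* Store the string in the leaves of a $(B,2B)$-tree. Each inner node keeps prefix sums, over its children, of four quantities: length, weight of opening parentheses, change of depth, and change of depth counting only flagged items. For the last two it also keeps a linear-size range minimum structure [2] on the minima attained inside the children. A splice rebuilds $O(h)$ inner nodes in $O(B)$ time each. Prefix sums and range minima take constant time per level.

Let $x$ open before $y$, and take the last position of minimum depth between their opening parentheses. The next symbol opens the child of their lowest common ancestor that leads to $y$. If $x$ is an ancestor of $y$, the same search with flagged depth finds the first flagged item. There is none if the position found is that of $y$. ∎

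Every edge knows its skeleton. Skeletons of type S, P and Q are unordered edge lists with their lengths. For a rigid skeleton we store the following:

- the vertex of each half-edge and the adjacency lists of the trees $F_v$;
- the string of $\widehat T$, rooted arbitrarily, in which a half-edge is flagged if its parent edge is in $T$;
- the *top* of each vertex $v$, which is the highest half-edge of $F_v$;
- a dictionary that returns the edges joining two given vertices.

During case 4 of Lemma 8, the trimmed skeletons and the partial results of gluing are stored in this way too. Dictionaries use dynamic perfect hashing [5], with constant lookup time and constant expected amortized update time.

A projection to $v$ takes $O(h)$ time. A half-edge that is not below the top of $v$ projects to the top. Any other half-edge projects to the parent of the first flagged item on the way down from the top, or to itself if there is no such item.

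**Labels.** Give each regular non-tree edge $y$ a formal variable $\varphi(y)$ over $\mathbb F_2$. Twins have equal labels. A tree edge $t$ has label $\sum\varphi(y)$, where the sum is over the non-tree edges of its skeleton with $t\in P_y$. These rules determine all labels by recursion along the SPQR-tree. A link edge $a$ has label $\sum_{y\in\operatorname{cov}(a)}\varphi(y)$.

We store the labels of skeleton edges, and we use them as the weights of their halves. Section 6 replaces the variables by random words. Until then we count an operation on labels as one step.

**Lemma 13.** *An edge set of a skeleton or its expansion is a cut if and only if its labels sum to zero. The label of a link edge is the weight of the subtree below it. The variable of a new column occurs in the labels of $O(d)$ skeleton edges, which can be listed in $O(d)$ time.*

*Proof.* The labels of the non-tree edges of one skeleton are nonempty sums over disjoint sets of variables, so they are linearly independent. In the label sum of a set, the coefficient of $\varphi(y)$ is the parity of its intersection with the fundamental cycle of $y$. This proves the first claim.

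An edge $y$ contributes $\varphi(y)$ to both halves of every edge of $C_y$. Removing a link edge $a$ from $\widehat T$ never separates the halves of an edge of $T$. So the contributions below $a$ cancel unless $y\in\operatorname{cov}(a)$, in which case they sum to $\varphi(y)$.

For a new column $z$, list $C_z$ in its skeleton, and recurse at the twin of each virtual edge of $P_z$. In a rigid skeleton the path is found by climbing alternately from both ends. The recursion has the $|Y|$ rows as leaves. It branches at every S- and R-node, and P-nodes are not adjacent, so its size is $O(d)$. ∎

We also keep a dictionary, called the *table*, that files link edges under keys of the form (skeleton, label). Each link edge has at most one entry, and entries may be outdated. Between requests we require that

$$
\text{every tight edge is filed under its current label, and each key has at most two entries.}\tag{4}
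$$

**Lemma 14.** *Let $Y\neq\emptyset$ be a set of non-tree edges of a rigid skeleton. In $O(|Y|h)$ time we can test whether a given vertex is $Y$-splittable. In the same time we can find a $Y$-splittable vertex or determine that there is none.*

*Proof.* To test $v$, compute $D_v(Y)$ by projections and parent pointers, and apply Lemmas 10 and 13.

For the search, start with the halves $p,q$ of one edge of $Y$. For each further edge, with halves $p',q'$, replace $(p,q)$ by the medians in $\widehat T$ of $p,q,p'$ and of $p,q,q'$. A median takes three common ancestor queries. This procedure intersects tree paths as long as they meet. Contracting the trees $F_v$ maps medians to medians. So the vertices of the final $p,q$ are the ends of $\bigcap_{y\in Y}P_y$ whenever this intersection is nonempty.

Test these two vertices, and the vertices of the at most two link edges filed under $\sum_{y\in Y}\varphi(y)$. By Lemma 10 and (4), no splittable vertex is missed. ∎

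A new column adds one leaf to each of two trees $F_v$, which takes $O(1)$ splices. The next two lemmas treat splitting and gluing.

**Lemma 15.** *Let $v$ be $Y$-splittable, and let $s$ be the size of its smaller shore. We can list this shore and split $v$ in $O(|Y|h+B+s)$ time plus $O(\min\{|Y|,s\})$ splices.*

*Proof.* Let $D=D_v(Y)$, and call the components of $\widehat T-D$ *pieces*. Sort the parentheses of the lower ends of $D$ by radix sort with base $B$. One scan then gives the nesting of the pieces, their colors, and the $O(|D|)$ substrings of which they consist. Traverse the two color classes of $F_v$ in alternation until one is exhausted. This lists the smaller shore in $O(|D|+s)$ time. Only its edges receive a new end vertex and new dictionary entries.

Let $z_0$ be the half of $z$ that goes with the color of the top of $v$, and let $z_1$ be the other half. Delete $D$. Make $z_0$ a child of an end of an edge of $D$ in the root piece, and make $z_1$ a child of $z_0$. Attach the highest item of every other piece to $z_0$ or $z_1$, according to its color.

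Each new link edge joins a half of $z$ to an end of the old trace of some $y\in Y$. It is therefore a trace of $y$ after the split. So we have spanning trees of the two new links, and all other links are unchanged. The two tops are $z_1$ and the old top.

Order the attached pieces first by the piece of their old parent and then by old position. The new string consists of substrings of the old one and four new symbols. It remains to count the pairs of consecutive symbols that become separated.

Consecutive symbols belong to the same item, to a parent and its child, or to siblings. They stay consecutive if they lie in one piece, except where $z_0$ is inserted. They also stay consecutive if they belong to siblings whose parent edges are both in $D$. In the remaining case there is an edge $gt\in D$, with $g$ the parent, such that one symbol belongs to $t$. The other belongs to $g$ or to a child $g'$ with $gg'\notin D$.

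There are at most $2|D|$ such pairs. Moreover, $t$ or $g$ is in the smaller shore, and $g'$ is in the same shore as $g$ or is the other half of its edge. So one symbol of each pair belongs to an edge of the smaller shore, and there are also only $O(s)$ pairs. ∎

**Lemma 16.** *Two stored skeletons can be glued in either prescribed way with $O(1)$ splices, in time linear in the size of whichever of the two we choose to traverse.*

*Proof.* Let $e$ be the non-tree twin, $f$ the tree twin, and $u,w$ the gluing vertices. The half-edges $e_u,e_w$ are leaves of their links, with neighbors $t_u,t_w$. The new links at $u$ and $w$ arise by deleting these leaves and identifying $f_u$ with $t_u$ and $f_w$ with $t_w$. Other links do not change, because the traces of $e$ are taken over by the edges $y$ with $f\in P_y$, of which there is at least one. Applying the same operations to the trees $F_v$ gives an expansion.

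Suppose that we traverse the skeleton of $f$. Build the strings of the two components of its tree without $f$, rooted at $f_u$ and $f_w$. Insert them, without their outer parentheses, into $t_u$ and $t_w$, and delete $e_u,e_w$.

Suppose that we traverse the skeleton of $e$, and let $f_u$ be the parent of $f_w$. Delete $e_u,e_w$ and root the traversed tree at $t_u$. Its string has the form $(\,X_1\,(\,X_2\,)\,X_3\,)$, where the displayed parentheses are those of $t_u$ and $t_w$. Insert $X_1$ before the opening parenthesis of $f_w$, insert $X_2$ after it, and insert $X_3$ after the closing parenthesis. Then rename $f_u,f_w$ as $t_u,t_w$ and correct their weights and flags.

In both cases, only the traversed skeleton and the two gluing vertices need new pointers, tops and dictionary entries. ∎

**Lemma 17.** *Invariant (4) can be maintained in $O(1)$ time per traversed link edge and $O(h)$ amortized time per new link edge, plus $O(dh)$ amortized time per new column.*

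*Proof.* A link changes only by gaining edges or leaves, by contraction of a shore, or by the deletions and identifications in Lemma 16. None of these makes a surviving link edge tight if it was not tight before. Here the edges at $z_0$ and $z_1$ count as new.

The label of a tight edge is the sum of the labels of the edges that have it as their trace. Splitting does not change this sum. Neither does gluing, because $\varphi(e)=\varphi(f)$. A new column changes it only for the $O(d)$ traces on the cycles listed in Lemma 13.

When gluing, we transfer the existing entries of the traversed skeleton to the other skeleton. At the end of a commit, we file the new link edges and the link edges among those $O(d)$ traces under their current labels. For each key that now has more than two entries, we recompute their labels and delete the outdated entries. At most two remain by Lemma 11, so the cost is $O(h)$ per deleted entry. We charge it to the creation of that entry. ∎

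## 6 Overall algorithm

We root each SPQR-tree at a regular edge and store it by Lemma 12. The *parent edge* of a node is its virtual edge towards the root, or the root edge itself. The core can have far more than $d$ nodes, so we cannot traverse it before we know that the request will be committed.

A *path query* specifies a node and one of its ancestors. It asks whether, in every R-node strictly between them, the two virtual edges on the path have a common end.

**Lemma 18.** *A request can be answered in $O(dh+B)$ time plus $O(d)$ path queries.*

*Proof.* Radix sort the nodes with marked edges by tree and position, and add the lowest common ancestors of consecutive nodes of the same tree. A scan with a stack gives the initial subtrees of Definition 5 in compressed form. They have $O(d)$ *explicit* nodes, joined by paths from ancestors to descendants whose inner nodes have no marks.

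For a rigid leaf, the pruning condition is tested by labels [by computing $\partial Y_\mu$]. For other leaves it is tested by counting. Pruning moves one step along a compressed path and makes the node reached explicit. Each leaf is tested once, since its marks change only when it becomes the last node. By Lemma 6 we obtain all cores in $O(dh)$ time.

Now check Lemma 7. At an explicit R-node with a core edge, a row requires us to test only the two ends of that edge. If the core is a single R-node, we use the search of Lemma 14. The other conditions at explicit nodes concern only degrees and the sets $\partial Y_\mu$. An inner node of a compressed path has two core edges and no marks. For rows and columns alike, its condition is the one checked by a path query. ∎

To commit, we list the nodes of each core and follow Lemma 8. Case 3 is recognized by a one-element shore, using Lemma 11 [by looking up the ends of the marked path]. Three rules keep the cost low.

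- When trimming divides a skeleton into two parts, we move the smaller part. One part consists of marked edges and core edges only, so the time is bounded by the number of these edges.
- When gluing, we traverse the skeleton of smaller *volume*. The volume of a skeleton starts as its number of edges when it is first stored as in Section 5. It grows by one when $z$ is added, and volumes add up under gluing.
- When joining blocks, we keep the root of the block in which the most skeleton edges have ever been created. We reroot the other SPQR-trees at their copies of $z$ and rebuild their strings. Their expansions are not affected.

The strings of the SPQR-trees need $O(1)$ splices per moved edge, glued pair and updated block.

A new row has label $\sum_{y\in Y}\varphi(y)$, and its copies have the corresponding partial sums. A pair created by trimming gets the common label of the S-skeleton, or the label sum of the moved part of the P-skeleton. A new column is first inserted with label zero, and its variable is then added by Lemma 13.

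**Lemma 19.** *Over all commits, $O(N)$ blocks are updated, $O(N)$ pairs are glued, and $O(N)$ skeleton edges are created. Trimming moves $O(k+N)$ edges. The moved parts, the traversed skeletons, the smaller shores and the rerooted trees each have total size $O(N\log N)$.*

*Proof.* A commit that meets $j$ blocks changes the number of blocks by $1-j$. Hence $\sum j\le N$.

Let $\Pi$ be the number of R-nodes plus the sum of $|E(G_\mu)|-2$ over all other nodes. Trimming preserves $\Pi$. Cases 1–3 of Lemma 8 increase it by one, and a join increases it by $j-1$. In case 4 each trimmed core node contributes at least one, so $\Pi$ drops by at least the number of glued pairs. Thus $O(N)$ pairs are glued, and the committed cores have $O(N)$ nodes in total. The bounds on created and moved edges follow, the latter by Lemma 6.

Put $g(a,b)=(a+b)\log(a+b)-a\log a-b\log b$, with logarithms to base 2. This function is increasing in both arguments and is at least $\min\{a,b\}$. The total volume is $O(N)$. So the sum of $g(w,w')$ over all gluings of volumes $w,w'$ is $O(N\log N)$ by telescoping. This bounds the traversed skeletons.

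Next consider $\sum_v\deg v\log\deg v$ over all skeletons stored as in Section 5. A gluing increases it by at most $2g(w,w')$, and a new edge increases it by $O(\log N)$. A split first decreases it by at least the size of the smaller shore, and then adds one edge. This bounds the smaller shores.

The same argument with $\sum|E(G_\mu)|\log|E(G_\mu)|$ over S- and P-nodes bounds the moved parts. Finally, each rerooting at least doubles the number of edges ever created in the block. ∎

**Lemma 20.** *Path queries can be answered*

1. *in $O(h)$ time, with $O(N\log N)$ further splices and steps in total, or*
2. *in $O(\log N)$ time, with $O((k+N)\log N)$ further steps in total.*

*Proof.* (1) Call a half-edge of a rigid skeleton *exposed* if its vertex is an end of the parent edge. Flag an SPQR-node if its parent is rigid and the twin of its parent edge has no exposed half. A path query then amounts to counting flags.

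Gluing a child to its parent exposes no new half-edge. The only vertices of the child that can become ends of the new parent edge are the two gluing vertices, whose half-edges in the child were exposed already. Splitting exposes no old half-edge either. So a half-edge becomes exposed only when it is created or its tree is rerooted, which happens $O(N\log N)$ times by Lemma 19. Half-edges stop being exposed one whole vertex or shore at a time, and we list them through $F_v$. Each change affects at most one flag.

(2) Maintain a copy of the SPQR-forest in which glued pairs remain as *dead* edges. The other edges are *live*. By Lemma 19 this forest has size $O(N)$ and undergoes $O(k+N)$ edge insertions and deletions.

Store it in top trees [1]. These are binary hierarchies of clusters, of linear size and logarithmic height. An edge insertion or deletion, or making a given path the path of the root cluster, changes $O(\log N)$ clusters in $O(\log N)$ time.

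Two consecutive live pairs on a path share a skeleton. Call them an *obstruction* if this skeleton is rigid, one of them contains its parent edge, and their edges in it have no common end. Each cluster stores the first and last live pair of its path, and whether the path contains an obstruction. This is computed from the two children in constant time, and it answers path queries.

After a commit, recompute bottom-up the new clusters and all clusters that contain a pair that died or the parent pair of a changed rigid skeleton. Every obstruction that appears or disappears outside a rerooted tree involves such a pair, and each pair lies in $O(\log N)$ clusters. In a rerooted tree we recompute all clusters, in time linear in the number of edges ever created in it. ∎

Let $\sigma$ be the number of times that a column request is followed by a row request. In the row-wise setting, $\sigma\le1$.

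**Theorem 21.** *Problem 1 can be solved*

*(a) in total time $O((k+N)\log N)$ and space $O(m+n)$, where $M$ is currently $m\times n$, with each answer given in worst-case time $O(d\log N)$;*

*(b) in total time $O((k+\sigma N+BN\log N)\log_BN)$ for any $2\le B\le N$, and thus in time $O(k+N^{1+\varepsilon})$ for fixed $\varepsilon>0$ if $\sigma\le N^\varepsilon$;*

*(c) deterministically in total time $O((k+N)\log^2N(\log\log N)^2)$.*

*In (a) and (b), for any fixed $c$, the following holds with probability at least $1-N^{-c}$ over the choice of labels: all answers are correct, and the total time bound holds in expectation over the dictionaries. Requests may depend on earlier answers.*

*Proof.* With formal labels, correctness follows from Lemmas 3, 7, 8 and 18. By Lemmas 15–19, the time apart from splices and path queries is $O((k+N)h+NB+N\log N)$. The number of splices is $O(\min\{k+N,\,N\log N\})$, plus $O(d)$ for the weights changed by each new column.

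For (a), take $B=2$ and use Lemma 20(2). The counts in Lemma 19 depend only on the number $m+n$ of commits, which gives the space bound.

For (b), use Lemma 20(1). Column requests use neither the weights nor the table. So a new column updates only the labels stored with the edges, and we rebuild the weights and the table in $O(N)$ time whenever a row follows a column. The entries created in this way cost $O(\sigma Nh)$ in Lemma 17. The splices cost $O(BhN\log N)$. For the last claim we may assume $\varepsilon\le1$ and take $B=\max\{2,\lceil N^{\varepsilon/2}\rceil\}$.

Now replace each variable by an independent uniform word of $\ell$ bits. The run with formal labels does not depend on these words, and it computes $N^{O(1)}$ labels. Two different labels receive the same word with probability $2^{-\ell}$. If this never happens, the two runs coincide, including all requests chosen from earlier answers. A union bound shows that $\ell=O(\log N)$ suffices.

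For (c), start from (a) and use search trees as dictionaries, which costs $O((k+N\log N)\log N)$. We drop the labels and the table. They served only to test cuts and to supply candidates in Lemma 14.

We use two deterministic structures for graphs of size $O(N)$ under edge insertions and deletions. The first names the component of a vertex and takes $O(\log^2N)$ amortized time per operation [9]. The second finds a bridge separating two given connected vertices, if there is one, and takes $O(\log^2N(\log\log N)^2)$ amortized time per operation [10, Theorem 1].

Apply both to the union $G^*$ of the expansions, with one modification. Instead of identifying two half-edges in Lemma 16, we join them by a *permanent* edge, which we add to the spanning tree. A union–find structure maps vertices of $G^*$ to current half-edges. Gluing and adding a column then change $O(1)$ edges of $G^*$, and a split changes $O(|Y|)$ edges. A set without permanent edges is a cut of $G^*$ if and only if it is a cut of the expansion.

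To test whether $Z$ is a cut, delete $Z$ and check whether it forms a loopless bipartite graph on the remaining components. Then reinsert $Z$.

To replace the table lookup, consider the path between the final $p,q$ in Lemma 14. If it has an edge, lift it, from its first to its last edge, to a tree path of $G^*$. Ask for a bridge $b$ of $G^*-Y$ that separates the ends of this path. If one is found, test the vertex $v$ of the skeleton at one end of $b$.

Suppose that a tight edge $a$ with $\operatorname{cov}(a)=Y$ exists. Then the lifted path contains $a$ and lies on the tree paths of all $y\in Y$. So some bridge $b$ is found, and its fundamental cut is $Y+b$. A cycle of the skeleton that avoids $v$ lifts to a cycle that avoids $b$, and is therefore not odd. Thus $v$ is $Y$-splittable. In total we perform $O(k+N)$ operations on $G^*$. ∎

**Corollary 22.** *Let $A$ be a binary $m\times n$ matrix with $k$ nonzeros, and let $N=m+n$. Any graphic submatrix of $A$ can be extended to an inclusion-wise maximal one in Monte Carlo time $O(\min\{(k+N)\log N,\ k+N^{1+\varepsilon}\})$, or deterministically in time $O((k+N)\log^2N(\log\log N)^2)$.*

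*Proof.* Request the rows of the submatrix, its columns, the other columns and the other rows, in this order. Restrict each support to the current matrix, and commit whenever possible. Then $\sigma\le1$. A rejected row or column cannot be added later, since submatrices of graphic matrices are graphic. ∎

Some overhead beyond reading the request is necessary.

**Proposition 23.** *In the cell-probe model with $O(\log N)$-bit cells, every deterministic algorithm for Problem 1 needs total time $\Omega(N\alpha(N,N))$ on some sequence, and time $\Omega(\log N/\log\log N)$ on some single request. This holds even if all supports have size at most three.*

*Proof.* Kaplan, Shafrir and Tarjan [14] prove these bounds for Boolean union–find, in which disjoint sets are united and a query asks whether an element belongs to a named set. We simulate this problem.

For each element $i$, create a block that realizes $K_4$ with tree edges $12,23,34$. Let $x_i$ and $q_i$ be its columns $24$ and $13$. To unite the sets represented by $i$ and $j$, commit the row $\{x_i,x_j\}$. In each of the two blocks, case 1 or 3 of Lemma 8 applies. So every $K_4$ remains a rigid skeleton whose only possible virtual edge is $24$.

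To test whether $i\ne j$ lie in the same set, request the row $\{q_i,q_j\}$ without committing it. If they lie in different blocks, the answer is positive by Lemma 3. Otherwise the two copies of $K_4$ are the leaves of the core. Neither vertex $2$ nor vertex $4$ lies on all cycles through $13$, so the answer is negative by Lemma 7. ∎

## 7 Discussion

Row augmentation can be carried out in time nearly proportional to the number of nonzeros, with rejected rows and interleaved columns included. In the row-wise setting with $k\ge N^{1+\varepsilon}$, the total time is $O(k)$, which cannot be improved.

For very sparse matrices we have not determined the exact complexity. Proposition 23 excludes deterministic amortized time $O(d)$, but time $O(d\,\alpha(N,N))$ remains possible, and our best bound there is $O(d\log N)$. We also leave open whether commits can be made in polylogarithmic worst-case time per nonzero, and whether rows and columns can be deleted at a similar cost.
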